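\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oFq}{\overline{\FF}_q}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\laurent}[2]{#1(\!( #2 )\!)}
\newcommand{\power}[2]{#1[\![ #2 ]\!]}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
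\newtheorem{proposition}[subsubsection]{Proposition}

\numberwithin{equation}{subsubsection}

\begin{document}

\title[Additive systems of Drinfeld exponential equations]{Exponential-algebraic
closedness for additive systems of Drinfeld exponential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the analogue for Drinfeld modules of Zilber's
exponential-algebraic closedness conjecture, which is the converse to
Schanuel's conjecture.  Working over the algebraic closure of
$\laurent{\FF_q}{1/\theta}$, we prove it for every Drinfeld module and
all systems of additive equations, in any number of variables.  We
deduce that an additive map built from iterated Drinfeld exponentials
is surjective as soon as its image contains a ball, and that the
additive structure defined by a Drinfeld exponential is quasiminimal.
\end{abstract}

\maketitle

\tableofcontents

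\section{Introduction}

\subsection{Exponential equations over function fields}

\subsubsection{Notation}
Fix a power $q$ of a prime $p$, and put $k_\infty :=
\laurent{\FF_q}{1/\theta}$, with $\abs{\theta}=q$.  We write $K :=
\overline{k_\infty}$ for an algebraic closure, $\KK$ for the
completion of $K$, and $\tau$ for the map $z \mapsto z^q$.

\subsubsection{Drinfeld exponentials}
Throughout, $\phi$ is a Drinfeld $\FF_q[t]$-module of rank $r \geq 1$
over $K$, given by
\[
  \phi_t = \theta + \kappa_1\tau + \dots + \kappa_r\tau^r, \quad
  \kappa_i \in K,\ \kappa_r \neq 0.
\]
No assumption is made on its endomorphisms.  Its exponential $e :=
\exp_\phi$ is the entire $\FF_q$-linear power series with $e(z) = z +
\cdots$ and $e(\theta z) = \phi_t(e(z))$.  The case $\phi_t =
\theta+\tau$ gives the Carlitz exponential.  Both $\phi_t$ and $e$ act
on vectors coordinate by coordinate.

\subsubsection{Transcendence and its converse}
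A basic problem is to decide which algebraic varieties $V \subseteq
\Ga^n \times \Ga^n$ contain a point $(z,e(z))$.  Transcendence theory
supplies negative answers.  M.~A.~Papanikolas \cite{pap08} proved that
Carlitz logarithms of algebraic points satisfy no algebraic relations
beyond those forced by the functional equation, and C.-Y.~Chang and
Papanikolas \cite{chapap12} did the same in higher rank.  These are
cases of analogues of Schanuel's conjecture (see L.~Denis
\cite{den95}), which say that an overdetermined system has no
unexpected solutions.  A functional version for the Carlitz
exponential is stated by P.~Kowalski \cite[Thm.~6.3]{kow26}.

We are concerned with the other half of the problem: a system that is
not overdetermined should have a solution.  For the complex
exponential this is the exponential-algebraic closedness conjecture of
B.~Zilber \cite{zil05}, and the following definition is modeled on
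his.

\subsubsection{Rotund varieties}
A \emph{sub-$t$-module} of $\Ga^n$ is a connected algebraic subgroup
$T$ over $K$ with $\phi_t(T) \subseteq T$.  We set $G_T := \Lie T
\times T \subseteq \Ga^n \times \Ga^n$.  An irreducible variety $V
\subseteq \Ga^n \times \Ga^n$ is \emph{rotund} if, for every
sub-$t$-module $T$, its image in $(\Ga^n \times \Ga^n)/G_T$ has
dimension at least $n - \dim T$.  Our main result is the following
(see Theorem~\ref{T:Main}).

\begin{theorem} \label{T:MainIntro}
Let $V \subseteq \Ga^n \times \Ga^n$ be a coset of a connected
algebraic subgroup, defined over $K$.  If $V$ is rotund, then
$(z,e(z)) \in V$ for some $z \in K^n$.  Conversely, if every translate
of $V$ over $\KK$ meets the graph of $e$, then $V$ is rotund.
\end{theorem}

In other words, we determine exactly when a system
\[
  \sum_{j=1}^n P_{ij}(z_j) + \sum_{j=1}^n Q_{ij}(e(z_j)) = c_i, \quad
  i = 1, \dots, m,
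\]
with arbitrary additive polynomials $P_{ij}$, $Q_{ij}$ over $K$, can
be solved for all right-hand sides.

\subsubsection{The obstruction in characteristic $p$}
\label{SSS:Henon}
Over $\CC$ the case of cosets is a matter of linear algebra.  Here it
is not, because an entire additive map with invertible derivative need
not be surjective.  For example,
\[
  \Phi := \theta \begin{bmatrix} 1 & \tau \\ 0 & 1 \end{bmatrix}
  \begin{bmatrix} 1 & 0 \\ \tau & 1 \end{bmatrix}
\]
is an automorphism of $\Ga^2$ and defines a $t$-module.  Its
exponential satisfies $\Phi^{-j}\Exp(z) = \Exp(\theta^{-j}z) \to 0$.
On the other hand, the region $\abs{y} \geq \max(\abs{x},q^3)$ is
stable under $\Phi^{-1}$, and so it is disjoint from the image of
$\Exp$.  Surjectivity can fail even for abelian $t$-modules
\cite[\S 2.2]{and86}.  Such maps are analogues of Fatou--Bieberbach
maps, whose relevance to these questions was pointed out by Zilber
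\cite{zil97}.  Our task is to show that Drinfeld exponentials never
produce one.

\subsubsection{Earlier work}
For a single equation, solvability follows from the Weierstrass
factorization, as in V.~G.~Drinfeld's uniformization theorem
\cite{dri74}.  We know of no published treatment of general systems.
In characteristic~$0$, cases of Zilber's conjecture have been proved
by W.~D.~Brownawell and D.~Masser \cite{bromas17}, V.~Aslanyan,
J.~Kirby, and V.~Mantova \cite{akm23}, Mantova and Masser
\cite{manmas}, and F.~Gallinaro \cite{gal23}, among others.  The last
of these is closest to our setting, since it allows the projection of
$V$ to the first factor to have any dimension.

\subsubsection{What is not proved}
Theorem~\ref{T:MainIntro} falls short of the full analogue of Zilber's
conjecture, which also concerns varieties that are not cosets.  In
that direction we treat only one further equation of arbitrary degree
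(Theorem~\ref{T:PicardIntro}).  Moreover, although the right-hand
sides $c_i$ may lie in $\KK$, our proof requires the coefficients of
$\phi$, $P_{ij}$, and $Q_{ij}$ to lie in $K$.

\subsection{Iterated exponentials and quasiminimality}

\subsubsection{The ring $\cR$}
Let $\cR$ be the ring, under addition and composition, generated by
$e$ and the additive polynomials over $K$.  A typical element is $z
\mapsto e(\alpha e(z)^p + e(\alpha' z)) + z^p$.  A matrix $F \in
\Mat_{m \times n}(\cR)$ defines an entire additive map $\KK^n \to
\KK^m$.  The next three results are proved in \S\ref{S:Iterated}.

\begin{theorem} \label{T:OpenIntro}
Let $F \in \Mat_{m \times n}(\cR)$.  If $F(\KK^n)$ has an interior
point, then $F(\KK^n) = \KK^m$ and $F(K^n) = K^m$.  In particular,
this holds if the derivative of $F$ has rank~$m$.
\end{theorem}

\begin{theorem} \label{T:PicardIntro}
Let $F \in \Mat_{m \times n}(\cR)$ and $c \in K^m$.  Let $f_1, \dots,
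f_s \in \Mat_{1 \times n}(\cR)$, and let $\Psi \in K[X_1, \dots, X_s]$
be any polynomial.  Then on $F^{-1}(c) \subseteq \KK^n$ the function
$\Psi(f_1, \dots, f_s)$ takes either countably many values or every
value in $\KK$.
\end{theorem}

\begin{corollary} \label{C:QuasiminimalIntro}
Every subset of $\KK$ that is first-order definable, with parameters,
in the $\cR$-module $\KK$ is countable or has countable complement.
\end{corollary}

This last property is called quasiminimality.  M.~Bays and Kirby
\cite{baykir18} showed that exponential-algebraic closedness would
imply it for the complex exponential field, and Gallinaro and Kirby
\cite{galkir24} proved it for the complex field with all power
functions.

\subsection{Methods of proof}

\subsubsection{Approximate kernels}
Write the system as $F(z) = c$ with $F = P + Qe$.  If $F$ is not
surjective, we find arbitrarily large additive curves $g$ on which $F$
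is bounded.  Their degrees are small enough that, at a well-chosen
scale, only boundedly many consecutive coefficients of $g$ matter
(\S\ref{SS:Curves}).

\subsubsection{Automorphisms that move $\theta$}
The field $K$ has many isometric automorphisms $\sigma$ that move
$\theta$ and the coefficients of $F$ very slightly.  The conjugate map
$F^\sigma$ is bounded on the conjugate curve $g^\sigma$.  It follows
that $Fg^\sigma$ is, up to a bounded error, an algebraic curve of
bounded degree.  Such a curve has to stay close to the largest
algebraic group $H$ that $F$ covers up to a bounded error
(\S\ref{SS:Attained}).

\subsubsection{The proof of Theorem~\ref{T:MainIntro}}
The main estimate, Theorem~\ref{T:Conjugates}, says that for suitable
large $z$ the points $e(\sigma z)$ cannot all be close to an algebraic
group unless that group contains a non-zero sub-$t$-module.  It rests
on a convexity inequality for conjugates, on the conjugacy between
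$\phi_t$ and $\tau^r$ at infinity, and on a theorem of D.~Zywina
\cite{zyw16}.  We apply it to $Q^{-1}(H)$, divide by the resulting
sub-$t$-module, and conclude by induction on $n$.

\section{Notation and preliminaries}

\subsection{Table of symbols}
\begin{center}
\begin{tabular}{p{0.7in}@{\hspace{5pt}$=$\hspace{5pt}}p{3.9in}}
$K$, $\KK$ & algebraic closure of $k_\infty$, and its completion \\
$\cO$ & closed unit disk of $\KK$ \\
$\abs{A}$ & largest absolute value of an entry of a vector or matrix
$A$ \\
$A^{(i)}$ & result of raising each entry of $A$ to the power $q^i$ \\
$B_R$ & the ball $\{\abs{z} \leq R\}$, $R \in \abs{\KK^\times}$, in
the relevant space $\KK^n$ \\
$\log$ & logarithm to the base $q$ \\
$G_T$ & $\Lie T \times T$, for a sub-$t$-module $T$
\end{tabular}
\end{center}

\subsection{Preliminaries}

\subsubsection{Reduction to $q=p$}
The polynomial $\phi_t$ also defines a Drinfeld $\FF_p[t]$-module,
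with the same exponential and the same sub-$t$-modules.  After
renormalizing the absolute value, we may therefore assume that $q=p$,
and we do so from now on.  Then homomorphisms $\Ga^n \to \Ga^m$ over
$\KK$ are exactly the matrices over the twisted polynomial ring
$\KK[\tau]$.

\subsubsection{Algebraic subgroups} \label{SSS:Subgroups}
All algebraic groups are reduced.  Since $K$ and $\KK$ are perfect,
$K[\tau]$ and $\KK[\tau]$ have left and right division algorithms
\cite[Ch.~1]{goss96}, and so matrices over them can be diagonalized by
invertible row and column operations.  This has two consequences.
\begin{itemize}
\item Every connected algebraic subgroup of $\Ga^m$ becomes a
coordinate subspace after an automorphism of $\Ga^m$.  The composite
of this automorphism with the complementary projection is a
\emph{quotient map} by the subgroup.
\item The image of a homomorphism $\Ga^n \to \Ga^m$ is a connected
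algebraic subgroup, and each of its bounded subsets is the image of a
bounded set.
\end{itemize}

\subsubsection{Entire additive maps}
For an entire additive map $F = \sum_{i \geq 0} \gamma_i\tau^i : \KK^n
\to \KK^m$, we set
\[
  \norm{F}_R := \max_i \abs{\gamma_i}R^{q^i} = \max_{z \in B_R}
  \abs{F(z)}, \qquad \norm{F} := \norm{F}_1.
\]
If $m=n=1$ and $F \neq 0$, then $F(\cO) = B_{\norm{F}}$ by the
Weierstrass preparation theorem.  We call $F$ \emph{strongly
surjective} if every ball of $\KK^m$ is contained in the image of a
ball of $\KK^n$.

\begin{lemma} \label{L:Lifting}
Let $F : \KK^n \to \KK^m$ be an entire additive map, and let $B$ be a
ball.
\begin{enumerate}
\item[(a)] The set $F(B)$ is closed.
\item[(b)] If the coefficients of $F$ lie in a finite extension of
$k_\infty$ and $c \in K^m$, then $F^{-1}(c) \cap K^n$ is dense in
$F^{-1}(c)$.
\item[(c)] Let $\Delta = \lambda_1\cO \times \dots \times
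\lambda_m\cO$ with $\lambda_i \in \KK^\times$.  If $F(B)$ meets every
residue class of $\Delta$, then $\Delta \subseteq F(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Nullstellensatz for Tate algebras \cite[\S 7.1]{bgr}.  If
$c \notin F(B)$, then the entries of $F-c$ generate the unit ideal on
$B$, and so $\abs{F-c}$ has a positive lower bound there.  This proves
(a).  For (b), a small ball around a point of $F^{-1}(c)$ has a center
in $K^n$.  The entries of $F-c$ generate a proper ideal of the Tate
algebra of this ball over some finite extension of $k_\infty$, and a
maximal ideal containing them gives a point over $K$.

For (c), let $F_0$ be a polynomial truncation of $F$ with $\abs{F-F_0}
\leq \eta < \min \abs{\lambda_i}$ on $B$.  Then $F_0(B)$ also meets
every residue class of $\Delta$.  By elimination of quantifiers for
algebraically closed valued fields \cite{rob56}, $F_0(B)$ is a Boolean
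combination of finitely many sets $\{\abs{f} \leq \abs{h}\}$, with
polynomials $f$ and $h$.  All of these polynomials have constant
absolute value on the preimage $\Delta' \subseteq \Delta$ of some
dense Zariski open subset of the residue space.  As $F_0(B)$ meets
$\Delta'$, it contains $\Delta'$.  Being a group, it contains $\Delta'
- \Delta' = \Delta$.  Thus $\Delta \subseteq F(B) + B_\eta$ for all
small $\eta$, and we conclude by (a).
\end{proof}

The next lemma is well known (cf.\ J.~Yu \cite[\S 1]{yu97}).

\begin{lemma} \label{L:Submodule}
Let $T \subseteq \Ga^n$ be a connected algebraic subgroup over $K$
that is stable under $\phi_{t^s}$ for some $s \geq 1$.  Then $e(\Lie
T) \subseteq T$, and $T$ is a sub-$t$-module.
\end{lemma}

\begin{proof}
Let $\pi$ be a quotient map by $T$.  Then $\pi\phi_{t^s} = \psi\pi$
for a homomorphism $\psi$ with derivative $\theta^s$.  The restriction
$f$ of $\pi e$ to $\Lie T$ has derivative $0$ and satisfies $f\theta^s
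= \psi f$.  A lowest non-zero term $f_j\tau^j$ would give
$\theta^{sq^j} = \theta^s$ with $j \geq 1$, and so $f=0$.  By the
inverse function theorem $e(\Lie T)$ contains a neighborhood of $0$ in
$T(\KK)$.  Hence it is Zariski dense in $T$, and it is stable under
$\phi_t$.
\end{proof}

\subsubsection{Growth} \label{SSS:Growth}
With $C_0 := \norm{\phi_t} \geq 1$, we have $C_0\max(1,\abs{\phi_t(x)})
\leq (C_0\max(1,\abs{x}))^{q^r}$.  By iteration,
\begin{equation} \label{E:phiGrowth}
  \norm{\phi_{t^j}} \leq C_0^{q^{rj}},
\end{equation}
and similarly $\log\norm{e}_{q^s} = O(q^{rs})$ for $s \geq 0$.  Now let
$F = P + Qe = \sum \gamma_i\tau^i$, where $P$ and $Q$ are matrices over
$K[\tau]$.  There is a $c_0 > 0$ with $\log\norm{F}_{q^s} \leq
c_0q^{rs}$ for all rational $s \geq 0$.  Taking $s = i/r$ gives
\begin{equation} \label{E:gammaGrowth}
  \log\abs{\gamma_i} \leq q^i(c_0 - i/r), \quad i \geq 0.
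\end{equation}
All the $\gamma_i$ have entries in a single finite extension of
$k_\infty$.

\section{Conjugates under automorphisms that move $\theta$}

\subsection{An inequality for conjugates}

\subsubsection{The groups $\cG_\rho$} \label{SSS:Groups}
Let $E \subseteq K$ be a finite extension of $k_\infty$, and fix a
presentation $E = \laurent{\FF}{u}$ with $\FF$ finite.  For $0 < \rho
< 1$, let $\cG_\rho$ be the group of isometric automorphisms $\sigma$
of $K$ that are the identity on $\FF$ and satisfy $\abs{\sigma(u)/u -
1} \leq \rho$.  Let $\cG := \bigcup_\rho \cG_\rho$.  These
automorphisms extend to $\KK$ by continuity, and
\begin{equation} \label{E:Displacement}
  \abs{\sigma(\alpha) - \alpha} \leq \rho\abs{\alpha}, \quad \alpha
  \in E,\ \sigma \in \cG_\rho.
\end{equation}

For $\epsilon \in K$ with $\abs{\epsilon} < 1$, let $\iota_\epsilon :
E \to K$ be the isometric embedding over $\FF$ with $u \mapsto
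u(1+\epsilon)$.  Every extension of $\iota_\epsilon$ to $K$ is
isometric, because $E$ is complete.  It is also surjective, because
the local field $E(\epsilon)$ is finite over $\iota_\epsilon(E)$.
Thus $\cG_\rho$ consists precisely of the extensions to $K$ of the
maps $\iota_\epsilon$ with $\abs{\epsilon} \leq \rho$.

\begin{lemma} \label{L:FixedField}
The subfield of $\KK$ fixed by $\cG$ is $\FF$.
\end{lemma}

\begin{proof}
Suppose that $\alpha \notin \FF$ is fixed.  If $\abs{\alpha} = 1$,
then its residue is fixed by $\Aut(K/E)$ and so lies in $\FF$.  After
subtracting a constant or inverting, we may thus assume that $0 <
\abs{\alpha} < 1$.  Choose $\alpha' \in K$ with $\eta :=
\abs{\alpha'/\alpha - 1} < 1$.  Then $\abs{\sigma(\alpha')/\alpha - 1}
= \eta$ for all $\sigma \in \cG$.  The norm $\nu \in E$ of $\alpha'$
is a product of conjugates of $\alpha'$ under $\Aut(K/E) \subseteq
\cG$, and therefore $\abs{\sigma(\nu)/\nu - 1} \leq \eta$ for all
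$\sigma \in \cG$.

On the other hand, $\abs{\nu} = \abs{u}^i$ with $i \geq 1$, and
$\abs{\iota_\epsilon(\nu)/\nu - (1+\epsilon)^i} \leq \abs{u}$.  Since
$\abs{(1+\epsilon)^i - 1} \geq \abs{\epsilon}^i$, we get a
contradiction when $\abs{\epsilon}$ is close to $1$.
\end{proof}

The following inequality is in the spirit of J.~Ax's estimates for
Galois conjugates \cite{ax70}.  What matters for us is that the loss
is only a fixed power of $\rho$.

\begin{proposition} \label{P:Convexity}
Let $M : \KK^d \to \KK^{d'}$ and $\varpi : \KK^d \to \KK^n$ be
$\KK$-linear maps, and suppose that $\varpi$ vanishes on $\FF^d \cap
\ker M$.  Then there is a $\kappa > 0$ such that, for all sufficiently
small $\rho$,
\[
  \sup_{\sigma \in \cG_\rho} \abs{M\sigma(v)} \geq
  \rho^\kappa\abs{\varpi(v)}, \quad \forall\, v \in \KK^d.
\]
\end{proposition}

\begin{proof}
Denote the left-hand side by $\mu_\rho(v)$.  This is a seminorm on
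$\KK^d$ with $\mu_\rho(v) \leq \abs{M}\abs{v}$.  Its kernel is a
$\cG_\rho$-stable subspace of $\ker M$, and it decreases as $\rho$
increases.  So there is a $\rho_1 < 1$ such that the kernel is one and
the same subspace $W$ for all $\rho \geq \rho_1$.  Then $W$ is
$\cG$-stable, and by Lemma~\ref{L:FixedField} its reduced echelon
basis lies in $\FF^d$.  Hence $\varpi(W) = 0$.  Fix $\rho_2$ with
$\rho_1 < \rho_2 < 1$.  Since all norms on $\KK^d/W$ are equivalent,
there is a $c > 0$ with
\begin{equation} \label{E:TwoRadii}
  c\dist(v,W) \leq \mu_{\rho_1}(v) \leq \mu_{\rho_2}(v) \leq
  \abs{M}\dist(v,W).
\end{equation}

We claim that for $v \in K^d \setminus W$, $\log\mu_\rho(v)$ is a
convex function of $\log\rho$.  Let $E'$ be a finite extension of $E$
containing the entries of $v$, and form the norm
\[
  f(X,Y) := N_{E'/E}\Bigl( X - \sum_i Y_iv_i \Bigr) \in E[X,Y_1,
  \dots, Y_d].
\]
Let $(m_1, \dots, m_d)$ be a row of $M$.  Apply $\iota_\epsilon$ to
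the coefficients of $f$, and then set $Y_i = m_i$.  We obtain a
polynomial $X^h + \sum_{j \geq 1} c_j(\epsilon)X^{h-j}$ whose roots
are the numbers $\sum m_i\sigma(v_i)$, as $\sigma$ runs over the
extensions of $\iota_\epsilon$.  The largest absolute value of a root
is $\max_j \abs{c_j(\epsilon)}^{1/j}$.  Each $c_j(\epsilon) = \sum_i
c_{ji}\epsilon^i$ is a power series with bounded coefficients in
$\KK$, and its supremum on $\abs{\epsilon} \leq \rho$ is $\max_i
\abs{c_{ji}}\rho^i$.  So $\log\mu_\rho(v)$ is a supremum of affine
functions of $\log\rho$, which proves the claim.

By \eqref{E:TwoRadii}, the slope of this convex function between
$\log\rho_1$ and $\log\rho_2$ is at most a constant $\kappa_0$
independent of $v$.  Thus for $\rho \leq \rho_1$,
\[
  \mu_\rho(v) \geq c\,(\rho/\rho_1)^{\kappa_0}\dist(v,W).
\]
By continuity this holds for all $v \in \KK^d$.  Since
$\abs{\varpi(v)} \leq \abs{\varpi}\dist(v,W)$, we may take $\kappa =
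\kappa_0+1$.
\end{proof}

\subsection{The Drinfeld module at infinity}

\subsubsection{The series $\beta$}
Following Drinfeld \cite{dri77} and J.-K.~Yu \cite{jkyu03}, choose a
unit $\beta = \sum_{j \geq 0} b_j\tau^{-j}$ of the twisted power
series ring $\power{K}{\tau^{-1}}$ such that
\[
  \phi_t\beta = \beta\tau^r.
\]
Comparing coefficients, we see that this amounts to $\kappa_r
b_0^{q^r-1} = 1$, together with equations that express $\kappa_r
b_j^{q^r} - b_j$ in terms of $b_0, \dots, b_{j-1}$.  So $\beta$
exists, and its coefficients are separable over any field of
definition of $\phi$.  We use $\beta$ only as a formal series.  In
contrast, Laurent polynomials in $\tau$ act on $\KK$.

\subsubsection{Zywina's theorem} \label{SSS:Zywina}
Let $L \subseteq K$ be a finitely generated field over which $\phi$ is
defined.  Let $W_L$ be the group of automorphisms $\gamma$ of
$\overline{L}/L$ that act on $\oFq$ as $\tau^{\deg\gamma}$ for some
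integer $\deg\gamma$.  The formula $\rho_\infty(\gamma) :=
\gamma(\beta)\tau^{\deg\gamma}\beta^{-1}$ defines a homomorphism $W_L
\to \laurent{\overline{L}}{\tau^{-1}}^\times$.  Zywina
\cite[Thm.~1.2]{zyw16} proved that its image contains a subgroup of
finite index in the unit group of the centralizer of
$\End_{\overline{L}}(\phi)$ in $\laurent{\overline{L}}{\tau^{-1}}$.

In particular the image contains $\phi_{t^s} =
\beta\tau^{rs}\beta^{-1}$ for some $s \geq 1$.  Comparing degrees in
$\tau$, we find a $\gamma \in W_L$ with
\begin{equation} \label{E:Zywina}
  \deg\gamma = rs, \qquad \gamma(\beta) = \beta.
\end{equation}
This is all that we need from Zywina's theorem.

\begin{proposition} \label{P:ConstantVector}
Let $\Xi \in \Mat_{m' \times n}(\KK[\tau])$.  Suppose that $\Xi\beta x
= 0$ for a non-zero column vector $x$ with entries in
$\power{\oFq}{\tau^{-1}}$.  Then $\ker\Xi$ contains a non-zero
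sub-$t$-module.
\end{proposition}

\begin{proof}
Let $\cN := \{ \xi \in \Mat_{1 \times n}(K[\tau]) \mid \xi\beta x = 0
\}$.  This is a saturated left $K[\tau]$-submodule of rank less than
$n$.  It is therefore a direct summand, and its zero set $T$ is a
connected algebraic subgroup of positive dimension.  Write a row of
$\Xi$ as $\sum \lambda_i\xi_i$, where the $\xi_i$ are rows over
$K[\tau]$ and the $\lambda_i \in \KK$ are linearly independent over
$K$.  Since $\beta x$ has coefficients in $K$, each $\xi_i$ lies in
$\cN$.  Thus $T \subseteq \ker\Xi$.

Let $L$ be a finitely generated field containing the coefficients of
$\phi_t$ and of a basis of $\cN$, and choose $\gamma$ as in
\eqref{E:Zywina}.  Then $\gamma(x) = \tau^{rs}x\tau^{-rs}$, and for
each basis vector $\xi$,
\[
  0 = \gamma(\xi\beta x) = \xi\beta\tau^{rs}x\tau^{-rs} =
  \xi\phi_{t^s}\beta x\tau^{-rs}.
\]
So $\cN\phi_{t^s} \subseteq \cN$, and $T$ is stable under
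$\phi_{t^s}$.  Now apply Lemma~\ref{L:Submodule}.
\end{proof}

\subsection{Exponentials of conjugate points}

\begin{theorem} \label{T:Conjugates}
Let $\Xi \in \Mat_{m' \times n}(\KK[\tau])$, and suppose that
$\ker\Xi$ contains no non-zero sub-$t$-module.  Let $E_0 \subseteq K$
be finite over $k_\infty$.  Then there are a finite extension $E$ of
$E_0$ and integers $a$, $l \geq 0$ with the following property.  Let
$N$ be a sufficiently large integer, and put
\[
  S := q^{r(N-a)}, \qquad \rho := q^{-S}.
\]
If $z \in \KK^n$ satisfies $\abs{z} \leq q^N$ and
$\abs{e(\theta^{a-N}z)} = \norm{e}_{q^a}$, then, with $\cG_\rho$
formed with respect to $E$,
\[
  \sup_{\sigma \in \cG_\rho} \abs{\Xi\, e(\sigma z)} \geq q^{S/q^l}.
\]
\end{theorem}

\begin{proof}
\emph{Choice of $l$ and $E$.}  Let $\Xi_0 := \tau^{-\deg\Xi}\,\Xi$, and
write
\[
  \Gamma := \Xi_0\beta = \sum_{i \geq 0} \Gamma_i\tau^{-i}, \quad
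  \Gamma_i \in \Mat_{m' \times n}(\KK).
\]
For $x = \sum_{j \geq 0} \tau^{-j}v_j$ with $v_j \in \oFq^{\,n}$, the
equation $\Gamma x = 0$ is equivalent to the linear system
\begin{equation} \label{E:Toeplitz}
  \sum_{i=0}^k \Gamma_i^{(k)}v_{k-i} = 0, \quad k \geq 0.
\end{equation}
By Proposition~\ref{P:ConstantVector}, this system has only the zero
solution over $\oFq$.  The solutions over $\oFq$ of its finite
truncations form an inverse system of finite dimensional vector
spaces, which satisfies the Mittag-Leffler condition.  Hence there is
an $l$ such that the equations with $k \leq l$ already force $v_0 =
0$.

Let $M$ be the $\KK$-linear map that sends $(v_0, \dots, v_l)$ to the
left-hand sides of \eqref{E:Toeplitz} for $k \leq l$, and let
$\varpi(v_0, \dots, v_l) := v_0$.  Let $\beta'$ be the sum of the
terms of $\beta^{-1}$ of degree at least $-l$ in $\tau$.  Take $E
\supseteq E_0$ to contain the coefficients of $\phi_t$ and $\beta'$,
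and let $\kappa$ be given by Proposition~\ref{P:Convexity}.  Put
\[
  M_k := \sum_{i=0}^k \Gamma_i^{(k)}\tau^{k-i}, \quad 0 \leq k \leq l,
\]
which is the part of $\tau^k\Gamma$ of non-negative degree.  Applying
Proposition~\ref{P:Convexity} to $v = (\omega, \omega^{(1)}, \dots,
\omega^{(l)})$, we have for all small $\rho$,
\begin{equation} \label{E:LowerBound}
  \rho^\kappa\abs{\omega} \leq \sup_{\sigma \in \cG_\rho} \max_{k \leq
  l} \abs{M_k(\sigma\omega)}, \quad \forall\, \omega \in \KK^n.
\end{equation}

\emph{Choice of $a$.}  For $j \geq 1$ and $k \leq l$, consider the
matrix of Laurent polynomials
\[
  R_{k,j} := \tau^k\Xi_0\phi_{t^j} - M_k\tau^{rj}\beta'.
\]
Since $\phi_{t^j} = \beta\tau^{rj}\beta^{-1}$, we have
\[
  R_{k,j} = (\tau^k\Gamma - M_k)\tau^{rj}\beta^{-1} +
  M_k\tau^{rj}(\beta^{-1} - \beta'),
\]
and so $R_{k,j}$ has degree at most $rj-1$.  By its definition and
\eqref{E:phiGrowth}, there is a constant $C_1 \geq \max(q,\abs{M})$,
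independent of $j$, such that its coefficients have absolute value at
most $C_1^{q^{rj}}$.  Now fix $a$ so large that $Y := \norm{e}_{q^a}$
satisfies
\begin{equation} \label{E:ChoiceOfa}
  q^{-\kappa}\abs{b_0}^{-1}Y > C_1Y^{1/q},
\end{equation}
and so that $\abs{\beta'(y)} = \abs{b_0}^{-1}Y$ whenever $y \in \KK^n$
has $\abs{y} = Y$.

\emph{The estimate.}  Put $j := N-a$, so that $S = q^{rj}$.  For
$\sigma \in \cG_\rho$ let
\[
  y_\sigma := e(\theta^{-j}\sigma z), \qquad \omega_\sigma :=
  \tau^{rj}\beta'(y_\sigma),
\]
and write $y$ and $\omega$ when $\sigma$ is the identity.  Then
$\abs{y_\sigma} \leq Y$, $\abs{y} = Y$, and $\abs{\omega} =
(\abs{b_0}^{-1}Y)^S$.

The number $\theta^{-j}$ and the coefficients of $e$ and $\beta'$ lie
in $E$.  By \eqref{E:Displacement} we have $\abs{\sigma(\theta^{-j}z)
- \theta^{-j}\sigma z} \leq \rho q^a$ and $\abs{\sigma y -
e(\sigma(\theta^{-j}z))} \leq \rho Y$.  Hence $\sigma y - y_\sigma \to
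0$ as $N \to \infty$, uniformly in $z$ and $\sigma$, and in the same
way $\sigma(\beta'(y)) - \beta'(y_\sigma) \to 0$.  Thus for $N$ large,
\[
  \abs{\sigma\omega - \omega_\sigma} \leq 1.
\]
The functional equation $e(\sigma z) = \phi_{t^j}(y_\sigma)$ gives
\[
  M_k(\sigma\omega) = \bigl(\Xi_0\, e(\sigma z)\bigr)^{(k)} -
  R_{k,j}(y_\sigma) + M_k(\sigma\omega - \omega_\sigma).
\]
The last two terms have absolute value at most $(C_1Y^{1/q})^S$.  By
\eqref{E:ChoiceOfa}, this is strictly less than
$\rho^\kappa\abs{\omega} = (q^{-\kappa}\abs{b_0}^{-1}Y)^S$.  So
\eqref{E:LowerBound} implies that
\[
  \sup_{\sigma \in \cG_\rho} \max_{k \leq l} \abs{\Xi_0\, e(\sigma
  z)}^{q^k} \geq \rho^\kappa\abs{\omega} \geq q^S.
\]
Therefore $\sup_\sigma \abs{\Xi_0\, e(\sigma z)} \geq q^{S/q^l} > 1$,
and the same bound follows for $\Xi = \tau^{\deg\Xi}\,\Xi_0$.
\end{proof}

\section{Solutions of additive exponential systems}

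In this section we fix $P$, $Q \in \Mat_{m \times n}(K[\tau])$ and set
\[
  F := P + Qe = \sum_{i \geq 0} \gamma_i\tau^i, \qquad \Theta(z,w) :=
  P(z) + Q(w).
\]
In \S\ref{SS:Curves} and \S\ref{SS:Attained} we assume that $m \leq n$
and that $F$ is \emph{not} strongly surjective.

\subsection{Approximate kernels} \label{SS:Curves}

\begin{proposition} \label{P:Curves}
There are constants $C$, $C_2 \geq 1$ such that for every integer $N
\geq 1$ there is a column vector $g \in \KK[\tau]^n$ with
\[
  \deg g \leq C_2N, \qquad \norm{g} = q^N, \qquad \norm{Fg} \leq C.
\]
\end{proposition}

\begin{proof}
Let $F'$ consist of a maximal set of rows of $F$, possibly empty, that
is strongly surjective.  It has $d$ rows, with $d < m \leq n$.  Let
$F_N'$ be its truncation in degree $D_0 := \lceil r(N+c_0) \rceil$.
By \eqref{E:gammaGrowth}, $\abs{F' - F_N'} \leq 1$ on $B_{q^N}$.

The map $g \mapsto F_N'g$ is linear for right multiplication by $\KK$.
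On vectors of degree at most $dD_0$, it goes from a space of dimension
$n(dD_0+1)$ to one of smaller dimension $d((d+1)D_0+1)$.  Choose $g_N
\neq 0$ in its kernel.  After multiplying on the right by a scalar, we
have $\norm{g_N} = q^N$, and then $\norm{F'g_N} \leq 1$.

It remains to show that $\norm{fg_N}$ is bounded for each other row
$f$ of $F$.  Suppose not.  Given $R_1 \geq 1$, choose $R_2$ with
$B_{R_1} \subseteq F'(B_{R_2})$, and then choose $N$ with $R :=
\norm{fg_N} > \max(R_1,\norm{f}_{R_2})$.  Let $(c',c) \in B_{R_1}
\times B_R \subseteq \KK^d \times \KK$.  There is a $y \in \cO$ with
$fg_N(y) = c$, and there is a $z' \in B_{R_2}$ with $F'(z') = c' -
F'g_N(y)$.  The map $(F',f)$ sends $g_N(y)+z'$ to $(c',c+f(z'))$,
which is in the residue class of $(c',c)$.  By
Lemma~\ref{L:Lifting}(c), $B_{R_1} \times B_R$ lies in the image of a
ball.  So $(F',f)$ is strongly surjective, contrary to the maximality
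of $F'$.
\end{proof}

We fix this constant $C$, which we may take in $\abs{\KK^\times}$.

\begin{lemma} \label{L:Scales}
For every integer $b \geq 1$ there is a $D_1$ with the following
property.  For infinitely many integers $N \geq 1$ there is a $g = \sum
g_j\tau^j \in \KK[\tau]^n$ such that $\norm{g} = q^N$, $\norm{Fg} \leq
C$, and the indices $j$ with $\abs{g_j} \geq q^{N-b}$ lie in an
interval of length $D_1$.
\end{lemma}

\begin{proof}
Take $g$ from Proposition~\ref{P:Curves} for a large integer $N_0$,
and put $\ell_j(s) := \log\abs{g_j} + q^js$.  For each integer $N \leq
N_0$, there is a unique rational $s_N \leq 0$ with $\max_j \ell_j(s_N)
= N$.  Let $\nu_N$ be an index at which the maximum is attained.  Then
$\nu_N$ is non-decreasing in $N$ and lies between $0$ and $C_2N_0$.
Cutting $[N_0/2,N_0]$ into intervals of length $3b$, we find an $N
\geq N_0/2$ with $N+b \leq N_0$ and
\[
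  \nu_{N+b} - \nu_{N-2b} \leq 7bC_2.
\]

Suppose that $\ell_j(s_N) \geq N-b$.  Between $s_{N-2b}$ and $s_N$,
the function $\ell_j$ increases by at least $b$, whereas
$\ell_{\nu_{N-2b}}$ increases by at most $2b$.  Comparing slopes gives
$j \geq \nu_{N-2b}-1$.  Between $s_N$ and $s_{N+b}$, the function
$\ell_j$ increases by at most $2b$, whereas $\ell_{\nu_{N+b}}$
increases by at least $b$.  This gives $j \leq \nu_{N+b}+1$.  So
$g\lambda$, where $\abs{\lambda} = q^{s_N} \leq 1$, has the required
properties with $D_1 = 7bC_2+2$.
\end{proof}

\subsection{Algebraic groups near the image} \label{SS:Attained}

\subsubsection{The group $H$}
We call a subset of $\KK^m$ \emph{attained} if it is contained in
$F(B_R) + B_C$ for some $R$.  A sum of two attained sets is attained.
Consider the connected algebraic subgroups of $\Ga^m$ over $\KK$ all
of whose bounded subsets are attained.  By \S\ref{SSS:Subgroups} they
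are closed under sums, and so there is a largest one.  We call it $H$,
and we let $\pi_H$ be a quotient map by $H$.

\begin{lemma} \label{L:BoundedDegree}
For every $D$ there is a constant $C(D)$ such that, if $h \in
\KK[\tau]^m$ has degree at most $D$ and $h(\cO)$ is attained, then
$\norm{\pi_Hh} \leq C(D)$.
\end{lemma}

\begin{proof}
The vectors of degree at most $D$ form a finite dimensional right
$\KK$-vector space.  Those $h$ for which $h(\cO)$ is attained form a
right $\cO$-submodule $\cL$, which contains all $h$ with $\norm{h}
\leq C$.  Thus
\[
  \mu(h) := \inf\{ \abs{\lambda} \mid \lambda \in \KK^\times,\ h \in
  \cL\lambda \}
\]
is a seminorm, and $\mu \leq 1$ on $\cL$.  If $\mu(h) = 0$, then
$h(B_R)$ is attained for all $R$.  In that case the image of $h$ lies
in $H$ by \S\ref{SSS:Subgroups}, and $\pi_Hh = 0$.  Since all norms on
the quotient by $\ker\mu$ are equivalent, $\cL$ lies in the sum of
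$\ker\mu$ and a bounded set.  The lemma follows.
\end{proof}

\begin{proposition} \label{P:Key}
There is a non-zero sub-$t$-module $T \subseteq \Ga^n$ with $Q(T)
\subseteq H$.
\end{proposition}

\begin{proof}
Suppose not.  Apply Theorem~\ref{T:Conjugates} to $\Xi := \pi_HQ$ and
to a field $E_0$ containing the entries of all the $\gamma_i$.  This
gives $E$, $a$, and $l$.  For an integer $N$, let $S = q^{r(N-a)}$ and
$\rho = q^{-S}$ as in that theorem.

Let $g = \sum g_j\tau^j \in \KK[\tau]^n$ with $\norm{g} = q^N$.  Call
a pair $(i,j)$ \emph{large} if $\rho\abs{\gamma_i}\abs{g_j}^{q^i} >
1$.  By \eqref{E:gammaGrowth}, a large pair satisfies
\begin{equation} \label{E:LargePair}
  q^i\bigl( c_0 - i/r + \log\abs{g_j} \bigr) > q^{r(N-a)}.
\end{equation}
Write $i = rN - \delta$.  Since $\log\abs{g_j} \leq N$, we get $c_0 +
\delta/r > q^{\delta - ra}$.  So $\abs{\delta} \leq \delta_0$ for a
constant $\delta_0$ that is independent of $N$ and $g$.  Fix an
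integer $b \geq c_0 + \delta_0/r$.  Then \eqref{E:LargePair} also
shows that $\log\abs{g_j} > i/r - c_0 \geq N-b$.

Now take $N$ and $g$ from Lemma~\ref{L:Scales} for this $b$.  The sums
$i+j$, for large pairs $(i,j)$, then lie in an interval of length $D
:= 2\delta_0 + D_1$.  Let $\sigma \in \cG_\rho$, and let a superscript
$\sigma$ denote its action on coefficients.  We have
\[
  Fg^\sigma = (Fg)^\sigma + \sum_{i,j} \bigl( \gamma_i -
  \sigma(\gamma_i) \bigr)\,\sigma(g_j)^{(i)}\,\tau^{i+j}.
\]
The first term has norm at most $C$.  By \eqref{E:Displacement}, the
terms of the sum for which $(i,j)$ is not large have norm at most $1$.
Hence
\[
  \norm{Fg^\sigma - h\tau^{j_0}} \leq C
\]
for some $j_0 \geq 0$ and some $h \in \KK[\tau]^m$ of degree at most
$D$.  As $\tau^{j_0}(\cO) = \cO$, the set $h(\cO)$ lies in $F(B_{q^N})
+ B_C$ and is attained.  By Lemma~\ref{L:BoundedDegree},
$\norm{\pi_HFg^\sigma}$ is bounded independently of $N$ and $\sigma$.
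Since $\Xi e = \pi_HF - \pi_HP$ and $\norm{g^\sigma} = q^N$, we obtain
\begin{equation} \label{E:UpperBound}
  \norm{\Xi\, e\, g^\sigma} \leq q^{C_3N}, \quad \forall\, \sigma \in
  \cG_\rho,
\end{equation}
where $C_3$ is independent of $N$.

Some coordinate of $g$ maps $\cO$ onto $B_{q^N}$.  So we can choose
$y_0 \in \cO$ such that $z := g(y_0)$ satisfies
$\abs{e(\theta^{a-N}z)} = \norm{e}_{q^a}$.  As $\sigma z =
g^\sigma(\sigma y_0)$, Theorem~\ref{T:Conjugates} and
\eqref{E:UpperBound} give $q^{r(N-a)-l} \leq C_3N$.  This is false for
$N$ large.
\end{proof}

\subsection{The main theorem}

We now drop the assumptions made in \S\ref{SS:Curves} and
\S\ref{SS:Attained}.

\begin{theorem} \label{T:Main}
Let $P$, $Q \in \Mat_{m \times n}(K[\tau])$, $F = P+Qe$, and
$\Theta(z,w) = P(z)+Q(w)$.  The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is strongly surjective.
\item[(b)] $F(\KK^n)$ has an interior point.
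\item[(c)] For every sub-$t$-module $T \subseteq \Ga^n$, we have $m -
\dim\Theta(G_T) \leq n - \dim T$.
\end{enumerate}
When they hold, $F(K^n) = K^m$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and the last assertion follows from (a) and
Lemma~\ref{L:Lifting}(b).

(b) $\Rightarrow$ (c): Suppose that the inequality fails for $T$, and
let $\pi$ be a quotient map by $\Theta(G_T)$.  By
Lemma~\ref{L:Submodule}, $\pi F$ vanishes on $\Lie T$.  So it factors
through an entire additive map $F_1 : \KK^{n'} \to \KK^{m'}$ with $n'
< m'$.  As $\pi$ is open, the image of $F_1$ has an interior point.
By Baire's theorem and Lemma~\ref{L:Lifting}(a), the image under $F_1$
of some ball contains a ball.  By Lemma~\ref{L:Lifting}(c), the same
is true for a polynomial truncation of $F_1$.  This is impossible
because $n' < m'$.

(c) $\Rightarrow$ (a): We use induction on $n$.  Taking $T=0$ gives $m
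\leq n$, which settles the case $n=0$.  Suppose that $F$ is not
strongly surjective, and let $T \neq 0$ be given by
Proposition~\ref{P:Key}.  For $(z,w) \in G_T$ we have
\[
  \Theta(z,w) = F(z) + Q(w - e(z)), \quad w - e(z) \in T.
\]
Together with \S\ref{SSS:Subgroups}, this shows that every bounded
subset of $\Theta(G_T)$ is attained.

Let $\pi$ be a quotient map by $\Theta(G_T)$, defined over $K$.
Choose a coordinate subspace $U \cong \Ga^{n-\dim T}$ of $\Ga^n$ that
is complementary to $\Lie T$.  If $T' \subseteq U$ is a
sub-$t$-module, then $\Lie(T+T')$ contains $\Lie T \oplus \Lie T'$,
and the two are equal by dimension.  So $G_{T+T'} = G_T + G_{T'}$, and
\[
  \codim \pi\Theta(G_{T'}) = m - \dim\Theta(G_{T+T'}) \leq \dim U -
  \dim T'.
\]
Thus the restriction of $\pi F$ to $U$ satisfies (c), and by induction
it is strongly surjective.  It follows that every ball of $\KK^m$ lies
in the sum of some $F(B_R)$ and a bounded subset of $\Theta(G_T)$.
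Hence every ball is attained.  Applying Lemma~\ref{L:Lifting}(c) to
balls of radius greater than $C$, we see that $F$ is strongly
surjective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MainIntro}]
Write $V = \Theta^{-1}(c)$, where $\Theta : \Ga^{2n} \to \Ga^m$ is a
quotient map over $K$ and $c \in K^m$.  The image of $V$ in
$\Ga^{2n}/G_T$ has dimension
\[
  2n - m + \dim\Theta(G_T) - 2\dim T.
\]
So $V$ is rotund exactly when condition (c) of Theorem~\ref{T:Main}
holds.  Since $(z,e(z)) \in V$ means that $F(z) = c$, both assertions
follow.
\end{proof}

\section{Application to iterated exponentials} \label{S:Iterated}

\subsection{Maps with open image}

The following theorem and Lemma~\ref{L:Lifting}(b) give
Theorem~\ref{T:OpenIntro}.

\begin{theorem} \label{T:Open}
Let $F \in \Mat_{m \times n}(\cR)$.  If $F(\KK^n)$ has an interior
point, then $F$ is strongly surjective.
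\end{theorem}

\begin{proof}
We use the usual linearization device.  Introduce a new variable for
each argument of $e$ that occurs in $F$, innermost first.  This gives
variables $z_{n+1}, \dots, z_{n+s}$ and maps $L_1, \dots, L_s$, $L$ of
the form $P+Qe$, where $L_i$ involves only $z_1, \dots, z_{n+i-1}$,
such that $L$ becomes $F$ after the substitutions $z_{n+i} = L_i$.
Put $u_i := z_{n+i} - L_i$ and
\[
  \widetilde{F} := (L, u_1, \dots, u_s) : \KK^{n+s} \to \KK^{m+s}.
\]
Then $\widetilde{F}$ has the form $P+Qe$.  The triangular change of
variables to $(z,u) = (z_1, \dots, z_n, u_1, \dots, u_s)$ lies in
$\GL_{n+s}(\cR)$, and in these variables $\widetilde{F}(z,u) = (F(z) +
F_1(u), u)$ for some $F_1 \in \Mat_{m \times s}(\cR)$.  So
$\widetilde{F}$ differs from $F \oplus I_s$ by invertible matrices
over $\cR$ on both sides.  These are homeomorphisms that preserve
bounded sets, and the result follows from Theorem~\ref{T:Main}.
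\end{proof}

\subsection{Functions on solution sets}

\subsubsection{Identity components} \label{SSS:Components}
Let $F \in \Mat_{m \times n}(\cR)$.  For a ball $B$, regard $B \cap
\ker F$ as a reduced affinoid over $\KK$, and let $Y_B$ be the
connected component of $0$.  It is an open subgroup of finite index in
$B \cap \ker F$.  Thus $Y := \bigcup_B Y_B$ is an open subgroup of
countable index in $\ker F$.

Translations act transitively on the points of $Y_B$, and hence on the
closed points of its canonical reduction.  Both spaces are reduced and
connected, so both are smooth and irreducible.  It follows that the
supremum norm on $Y_B$ is multiplicative \cite[\S 6.2.3]{bgr}.
Applying this to a function and its reciprocal, we see that an
analytic function without zeros on $Y_B$ has constant absolute value.

\begin{proposition} \label{P:Liouville}
If $f \in \Mat_{1 \times n}(\cR)$ is bounded on $Y$, then $f$ vanishes
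on~$Y$.
\end{proposition}

\begin{proof}
Let $F'$ consist of a maximal strongly surjective set of rows of $F$,
and define $Y_B'$ and $Y'$ from $F'$ as above.  The map $F'$ is open.
Indeed, the image of any ball is a closed subgroup of countable index,
and so it is open by Baire's theorem.

Let $h \in \Mat_{1 \times n}(\cR)$, and suppose that $h$ does not
vanish on $Y'$.  Then $h$ is non-constant on some smooth irreducible
$Y_B'$, and so $h(\ker F')$ contains a disk.  As $F'$ is open, the
image of $(F',h)$ contains a ball.  By Theorem~\ref{T:Open}, $(F',h)$
is strongly surjective.

By the maximality of $F'$, every row of $F$ therefore vanishes on
$Y'$, and $Y = Y'$.  If $f$ does not vanish on $Y$, then $(F',f)$ is
strongly surjective.  So for every $R$ there is a $B$ with $B_R
\subseteq f(B \cap \ker F')$.  Then $f(Y_B')$ contains a subgroup of
finite index in $B_R$, and hence an element of absolute value $R$.
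Thus $f$ is unbounded on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:PicardIntro}]
Put $f := (f_1, \dots, f_s)$, and suppose that $\Psi \circ f$ omits
some value on $F^{-1}(c)$.  This set is a countable union of cosets $y
+ Y$, and by Lemma~\ref{L:Lifting}(b) we may take $y \in K^n$.  It
suffices to show that $\psi(x) := \Psi(f(y+x))$ is constant on $Y$.
By \S\ref{SSS:Components}, $\psi$ is bounded on $Y$.

For $x' \in Y$ put $(\Delta_{x'}\psi)(x) := \psi(x+x') - \psi(x)$.
Any product of more than $\deg\Psi$ such operators annihilates $\psi$.
Suppose that $\psi$ is not constant, and let $d \geq 1$ be maximal
such that $\Delta_{x_1} \cdots \Delta_{x_d}\psi \neq 0$ on $Y$ for
some $x_1, \dots, x_d \in Y$.  By Lemma~\ref{L:Lifting}(b) we may take
the $x_i$ in $K^n$.  Subtracting from $\Delta_{x_2} \cdots
\Delta_{x_d}\psi$ its value at $0$, we obtain a non-zero bounded
additive function on $Y$ of the form $\Psi_1 \circ f$, with $\Psi_1
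\in K[X_1, \dots, X_s]$.

The Zariski closure $Z$ of $f(Y)$ is a connected algebraic subgroup of
$\Ga^s$.  It is defined over $K$, since its points over $K$ are dense.
The restriction of $\Psi_1$ to $Z$ is additive, and so by
\S\ref{SSS:Subgroups} it is the restriction of an additive polynomial
over $K$.  Hence $\Psi_1 \circ f$ agrees on $Y$ with an element of
$\Mat_{1 \times n}(\cR)$.  This contradicts
Proposition~\ref{P:Liouville}.
\end{proof}

\subsection{Quasiminimality}

\begin{proof}[Proof of Corollary~\ref{C:QuasiminimalIntro}]
By the Baur--Monk theorem \cite{baur76}, every subset of a module that
is definable with parameters is a finite Boolean combination of cosets
of subgroups defined by positive primitive formulas.  In the
$\cR$-module $\KK$, these subgroups are the projections of the groups
$\ker F$, $F \in \Mat_{m \times n}(\cR)$, to the first coordinate.  By
Theorem~\ref{T:PicardIntro}, each of them is countable or equal to
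$\KK$.
\end{proof}

\end{document}
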